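\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\rn}[1]{\chi_{#1\text{-vr}}}
\newcommand{\lrn}{\rn{\ell}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\E}{\mathbb{E}}

\title{\MakeUppercase{Tight Bounds for Vertex Ranking of Degenerate Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A colouring of a graph by integers is an $\ell$-vertex-ranking if the largest colour on each path of length at most $\ell$ occurs only once on that path. For fixed $d\ge2$, we show that the number of colours needed for $n$-vertex $d$-degenerate graphs is, in the worst case, $\Theta(n^{1/3})$ if $\ell\in\{2,3\}$ and $\Theta\bigl((n^{2m-1}/\log n)^{1/(2m+1)}\bigr)$ if $\ell\ge6$, where $m=\lfloor\ell/2\rfloor$. For $\ell\in\{4,5\}$ we prove the upper bound $O(n^{3/5})$. This is tight up to a power of $\log n$ unless $d=2$ and $\ell=4$, when polynomially fewer colours suffice. These results improve the upper bound of Iacono, Micek, Morin, and Reed for every $\ell\ge2$, and show that their exponent is optimal for all $d,\ell\ge2$ with exactly one exception.
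\end{abstract}

\section{Introduction}

A colouring of the vertices of a graph $G$ by integers is an \emph{$\ell$-vertex-ranking} if, on every path with at most $\ell$ edges, the largest colour occurs exactly once. The least number of colours in such a colouring is the \emph{$\ell$-vertex-ranking number} $\lrn(G)$. We study $\VR_{d,\ell}(n)$, the maximum of $\lrn(G)$ over all $d$-degenerate graphs $G$ with $n$ vertices. Throughout, $d$ and $\ell$ are fixed and $m:=\lfloor\ell/2\rfloor$.

The parameter $\lrn$ interpolates between the chromatic number ($\ell=1$) and treedepth ($\ell=\infty$). Karpas, Neiman, and Smorodinsky \cite{kns} studied $2$-vertex-rankings under the name \emph{unique superior colourings}. They showed that trees need $\Theta(\log n/\log\log n)$ colours in the worst case. For planar graphs and any fixed $\ell\ge2$, the answer is $\Theta(\log n/\log\log\log n)$ \cite{bdjm}. Degenerate graphs can need far more: for $d\ge2$, $\VR_{d,2}(n)$ is $\Omega(n^{1/3})$ and $O(\sqrt n)$ \cite{kns}. Both papers ask for the true order.

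Iacono, Micek, Morin, and Reed \cite{immr} answered this up to a logarithmic factor by proving that, for every $\ell\ge2$,
\begin{equation}\label{old}
  \VR_{d,\ell}(n)=O\bigl(n^{\frac{2m-1}{2m+1}}\log n\bigr).
\end{equation}
Their proof gives $\log^{5/6}n$ in place of $\log n$, and they note that a smaller power is possible for $\ell\ge4$. They suspected that \eqref{old} is tight, up to the logarithm, for every $\ell$. As far as we know, no lower bound beyond $\Omega(n^{1/3})$ was available for any fixed $\ell$. Table~\ref{summary} compares these bounds with ours.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}\hline
Parameters & Upper bound in \cite{immr} & Upper bound here & Lower bound\\\hline
$\ell\in\{2,3\}$ & $n^{1/3}\log^{5/6}n$ & $n^{1/3}$ & $n^{1/3}$ \cite{kns}\\
$\ell\in\{4,5\}$, $d\ge4$ & $n^{3/5}\log^{5/6}n$ & $n^{3/5}$ & $n^{3/5}/\log^{1/5}n$\\
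$(d,\ell)=(3,4),(3,5),(2,5)$ & $n^{3/5}\log^{5/6}n$ & $n^{3/5}$ & $n^{3/5}/\log^{3/5}n$\\
$(d,\ell)=(2,4)$ & $n^{3/5}\log^{5/6}n$ & $n^{3/5-\varepsilon}$ & $n^{1/3}$ \cite{kns}\\
$\ell\ge6$ & $n^{\frac{2m-1}{2m+1}}\log^{5/6}n$ & $\bigl(\frac{n^{2m-1}}{\log n}\bigr)^{\frac1{2m+1}}$ & $\bigl(\frac{n^{2m-1}}{\log n}\bigr)^{\frac1{2m+1}}$\\\hline
\end{tabular}
\caption{Bounds on $\VR_{d,\ell}(n)$ for $d\ge2$, up to constant factors. Lower bounds without a reference are new.}\label{summary}
\end{table}

Our main result gives the exact order of growth for every $\ell\notin\{4,5\}$. In particular, it settles the question of \cite{kns,bdjm}.

\begin{thm}\label{main}
For all fixed integers $d\ge2$ and $\ell\ge2$ with $\ell\notin\{4,5\}$,
\[
\VR_{d,\ell}(n)=\begin{cases}
\Theta(n^{1/3}) & \text{if $\ell\in\{2,3\}$,}\\[2pt]
\Theta\Bigl(n^{\frac{2m-1}{2m+1}}\big/(\log n)^{\frac1{2m+1}}\Bigr) & \text{if $\ell\ge6$.}
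\end{cases}
\]
\end{thm}

So for $\ell\ge6$ the logarithm belongs in the denominator. For the two remaining values of $\ell$ we determine the exponent, except for one pair $(d,\ell)$.

\begin{thm}\label{fourfive}
Let $d\ge2$ and $\ell\in\{4,5\}$. Then $\VR_{d,\ell}(n)=O(n^{3/5})$. Moreover, $\VR_{d,\ell}(n)=\Omega(n^{3/5}/\log^{1/5}n)$ if $d\ge4$, and $\VR_{d,\ell}(n)=\Omega(n^{3/5}/\log^{3/5}n)$ whenever $(d,\ell)\ne(2,4)$.
\end{thm}

That pair really does behave differently.

\begin{thm}\label{exception}
There exists $\varepsilon>0$ such that $\VR_{2,4}(n)=O(n^{3/5-\varepsilon})$.
\end{thm}

Thus, for $d,\ell\ge2$, the exponent in \eqref{old} is optimal if and only if $(d,\ell)\neq(2,4)$. We do not determine the power of the logarithm in Theorem~\ref{fourfive}, or the true exponent for $(d,\ell)=(2,4)$.

The upper bounds in Theorems~\ref{main} and~\ref{fourfive} come from a trade-off between deleting vertices and using colours. For $\Delta\ge2$, let
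\[
\lambda=\lambda(\Delta):=\begin{cases}1&\text{if $m\le2$,}\\ \log\Delta&\text{if $m\ge3$,}\end{cases}
\qquad\text{and}\qquad
k=k(\Delta):=\frac{\Delta^{m-1/2}}{\sqrt\lambda}.
\]

\begin{thm}\label{tradeoff}
Let $\ell\ge2$, let $G$ be an $n$-vertex $d$-degenerate graph, and let $\Delta\ge2$ be a power of two. Then $G$ has a set $S$ of $O(n/\Delta)$ vertices such that $\lrn(G-S)=O(k(\Delta))$.
\end{thm}

Giving each vertex of $S$ its own colour, above all the others, yields $\lrn(G)=O(n/\Delta+k(\Delta))$. The upper bounds follow by taking $\Delta=\Theta(n^{2/(2m+1)})$ if $m\le2$ and $\Delta=\Theta((n^2\log n)^{1/(2m+1)})$ if $m\ge3$.

The proof of Theorem~\ref{tradeoff} keeps the framework of \cite{immr}: split the graph into layers, colour each layer at random, and repair a bad path by recolouring a neighbour of one of its ends. We build the layers adaptively, postponing troublesome vertices to the next layer, so that the palette sizes form a geometric series. For $m\ge3$ we also postpone a random set of vertices. This cuts enough paths for greedy colouring to gain a logarithm, as it does in a random graph \cite{gm}. Theorem~\ref{tradeoff} is proved in Sections~\ref{upper} and~\ref{sparse}, the lower bounds in Section~\ref{lower}, and Theorem~\ref{exception} in Section~\ref{except}.

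\section{Preliminaries}

We write $[N]:=\{1,\ldots,N\}$ and $\log:=\log_2$. Implicit constants depend only on $d$ and $\ell$. A \emph{violation} of a colouring is a walk of length at most $\ell$ whose ends are distinct and have the same colour, and on which no larger colour appears. Such a walk contains a path with the same ends. Hence a colouring is an $\ell$-vertex-ranking if and only if it has no violation, and it suffices to check paths.

A $d$-degenerate graph on $n$ vertices has at most $dn$ edges, and it has an orientation with out-degrees at most $d$. When a path in an oriented graph is traversed, a step is \emph{forward} if it follows the orientation and \emph{backward} otherwise. The following count is also the starting point of \cite{immr}, where it is credited to Cairns.

\begin{obs}\label{count}
A path of length $r$ has at most $\lfloor r/2\rfloor$ backward steps in one of its two directions. If all out-degrees are at most $d$ and all degrees are at most $\Delta$, then each vertex starts $O(\Delta^j)$ paths that have length at most $\ell$ and at most $j$ backward steps.
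\end{obs}

\begin{obs}\label{order}
Suppose that the ordered pairs of distinct elements of a finite set have weights $\omega(u,w)\ge0$, with $\sum_w\omega(u,w)\le D$ for each $u$. Then the set can be ordered so that $\sum_{w<u}(\omega(u,w)+\omega(w,u))\le2D$ for each $u$. In particular, a digraph with out-degrees at most $D$ has a proper colouring with at most $2D+1$ colours.
\end{obs}

\begin{proof}
The average of $\sum_{w}(\omega(u,w)+\omega(w,u))$ over $u$ is at most $2D$. Put an element attaining at most the average last, and use induction.
\end{proof}

We use the standard tail bounds for binomial and hypergeometric variables \cite[Chapter~2]{jlr}, including $\Pr(Z\ge x)\le(\mathrm{e}\,\E Z/x)^x$ for binomial $Z$. We also use the Chernoff--Hoeffding bound $\Pr(Z\ge2\nu)\le\exp(-\nu/(3b))$, valid when $Z$ is a sum of independent variables in $[0,b]$ and $\E Z\le\nu$. Finally, we need Janson's inequality \cite[Theorem~2.14]{jlr} in the following form.

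\begin{thm}\label{janson}
Let $\mathcal P$ be a family of $r$-edge subgraphs of $K_N$, and let $0<\rho<1$. Suppose that, for each $P\in\mathcal P$, the sum of $\rho^{|E(P')\setminus E(P)|}$ over all $P'\in\mathcal P$ sharing an edge with $P$, including $P$ itself, is at most $b$. Then $G(N,\rho)$ contains no member of $\mathcal P$ with probability at most $\exp(-|\mathcal P|\rho^r/(2b))$.
\end{thm}

\section{The Upper Bound}\label{upper}

Let $p:=\Delta^{m-1}/k=\sqrt{\lambda/\Delta}$, and note that $p\Delta\ge1$ and $p\Delta^m=\lambda k$. The next lemma colours the vertices that are used for repairs. Its proof is in Section~\ref{sparse}.

\begin{lem}\label{sparselem}
Let $G$ be an oriented graph with at most $n$ vertices, out-degrees at most $d$, and degrees at most $\Delta$. Let $F$ be a random subset of $V(G)$ that contains each vertex with probability $O(p)$; no independence is assumed. Then, for some outcome of $F$, there are a set $X$ of $O(n/\Delta)$ vertices and a colouring of $F\setminus X$ with $O(k)$ colours in which distinct vertices of the same colour are at distance more than $\ell$ in $G-X$.
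\end{lem}

We use it to add one layer to a ranking.

\begin{lem}\label{step}
Let $G$ be an $n$-vertex $d$-degenerate graph, let $S\subseteq V(G)$, and let $\Delta\ge2$. Then there exists $S'\subseteq V(G)$ with
\[
|S'|\le|S|/4+O(n/\Delta)\qquad\text{and}\qquad\lrn(G-S')\le\lrn(G-S)+O(k(\Delta)).
\]
\end{lem}

\begin{proof}
Let $Y$ be the set of vertices of $G$ with more than $10d$ neighbours in $S$. Summing degrees in $G[Y\cup S]$ gives $10d|Y|\le2d(|Y|+|S|)$, so $|Y|\le|S|/4$. Let $T$ consist of $Y$ and the at most $2dn/\Delta$ vertices of degree more than $\Delta$. Put $G':=G-T$ and $L:=S\setminus T$, and orient $G'$ with out-degrees at most $d$.

Consider a path $x_0,\ldots,x_r$ in $G'$ with $1\le r\le\ell$ and both ends in $L$. If $r\ge2$, choose its direction so that $x_1,\ldots,x_{r-1}$ has at most $m-1$ backward steps. Charge the path to $x_1$. Every vertex of $G'$ has at most $10d$ neighbours in $L$, so Observation~\ref{count} shows that each vertex is charged $O(\Delta^{m-1})$ paths.

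Colour the vertices of $L$ independently and uniformly with $\lceil k\rceil$ colours. Let $F$ be the set of vertices that are charged a path whose ends have the same colour. Each vertex belongs to $F$ with probability $O(\Delta^{m-1}/k)=O(p)$. Fix an outcome and a set $X$ given by Lemma~\ref{sparselem} for $G'$, and let $S':=T\cup X$.

Colour $G-S'$ with three disjoint palettes, listed from highest to lowest. The set $F\setminus X$ receives the colouring from Lemma~\ref{sparselem}. The set $L\setminus(F\cup X)$ keeps its random colouring. The other vertices lie outside $S$ and receive their colours from an optimal ranking of $G-S$.

By Lemma~\ref{sparselem}, no violation has its ends in the highest palette. A path of length between $1$ and $\ell$ whose ends have the same colour in the middle palette contains a vertex of $F$, which has a larger colour. A violation with its ends in the lowest palette would be a violation in $G-S$. So the colouring is an $\ell$-vertex-ranking.
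\end{proof}

\begin{proof}[Proof of Theorem~\ref{tradeoff}]
Let $S_0:=V(G)$, and obtain $S_i$ from $S_{i-1}$ by applying Lemma~\ref{step} with $\Delta=2^i$. For a constant $c\ge1$ we have $|S_i|\le|S_{i-1}|/4+cn/2^i$, so $|S_i|\le2cn/2^i$ by induction. Since $k(2\Delta)\ge\sqrt2\,k(\Delta)$, we have $\lrn(G-S_i)=\sum_{j=1}^iO(k(2^j))=O(k(2^i))$.
\end{proof}

\section{Colouring a Sparse Set}\label{sparse}

\begin{proof}[Proof of Lemma~\ref{sparselem}]
All paths in this proof have length at most $\ell$. There are $O(n)$ directed paths in $G$, including those of length zero. Fix an outcome in which $O(pn)$ of them end in $F$. In particular, $|F|=O(pn)$.

A \emph{tail at $x$} is a path from $x$ to a vertex of $F$ whose first step is backward and whose other steps are forward. Each directed path extends to at most $d$ tails, so there are $O(pn)$ tails. The set $X_1$ of vertices with more than $p\Delta$ tails therefore has size $O(n/\Delta)$. Put $G_1:=G-X_1$ and $F_1:=F\setminus X_1$. Splitting a path just before its last backward step, if it has one, shows that for $j\ge1$,
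\begin{equation}\label{toF}
\text{each vertex of $G_1$ starts $O(p\Delta^j)$ paths in $G_1$ to $F_1$ with at most $j$ backward steps.}
\end{equation}
By \eqref{toF} with $j=m$ and Observations~\ref{count} and~\ref{order}, the set $X:=X_1$ works with $O(p\Delta^m)=O(\lambda k)$ colours. This finishes the proof if $m\le2$ or $\Delta$ is bounded. From now on, $m\ge3$ and $\Delta$ is large, and we must save the factor $\lambda=\log\Delta$.

\paragraph{Links.}
For $x\in V(G_1)$, let $\delta_x:=(1+\deg_G(x))/(4\Delta)\le1/2$. Then $\sum_x\delta_x=O(n/\Delta)$. Let $U(x)$ be the set of $u\in F_1$ that have a path in $G_1$ to $x$ with at most one backward step. Let $W(x)$ be the set of $w\in F_1$ such that either $w=x$, or some path in $G_1$ from $x$ to $w$ begins with a backward step and has at most $m-1$ backward steps in all. By \eqref{toF} with $j=m-2\ge1$,
\begin{equation}\label{W}
|W(x)|\le1+\deg_G(x)\cdot O(p\Delta^{m-2})=O(\delta_x\,p\Delta^{m-1}).
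\end{equation}
Each $u\in F_1$ belongs to $O(\Delta)$ of the sets $U(x)$. So the set $X_2:=\{x:|U(x)|>p\Delta^{m-1}\}$ has size $O(n/\Delta^{m-2})=O(n/\Delta)$.

A \emph{link} is a triple $(u,x,w)$ with $x\in V(G_1)\setminus X_2$, $u\in U(x)$, $w\in W(x)$, and $u\ne w$. Every path in $G_1-X_2$ between distinct vertices of $F_1$ contains a vertex $x$ that forms a link with its two ends. To see this, traverse the path with at most $m$ backward steps. Take $x$ to be the start of the second backward step or, if there is no such step, the last vertex.

Give the link $(u,x,w)$ the weight $\log(1/\delta_x)\ge1$. Since $\delta\log(1/\delta)\le1$, \eqref{W} shows that the links beginning with a given $u$ have total weight $O(\Delta\cdot p\Delta^{m-1})$. Fix a constant $c\ge1$ such that this total is at most $c\lambda k$. Let $\omega(u,w)$ be the minimum of $\lambda$ and the total weight of the links of the form $(u,x,w)$.

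\paragraph{Groups.}
Let $h:=\Delta^{1/5}$. Place each vertex of $F_1$ independently and uniformly in one of $\lceil k/h\rceil$ groups. \emph{Discard} $u$ if either of the following holds:
\begin{enumerate}
\item[(a)] the sum of $\omega(u,w)$ over all $w$ in the group of $u$ exceeds $2c\lambda h$;
\item[(b)] there are a link $(u,x,w)$ and a vertex $y\in(U(x)\cup W(x))\setminus\{u,w\}$ such that $u,w,y$ are in the same group.
\end{enumerate}
Given the group of $u$, the sum in (a) has independent terms in $[0,\lambda]$ and mean at most $c\lambda h$. So (a) has probability at most $\exp(-h/3)$. The probability of (b) is at most
\[
c\lambda k\cdot O(p\Delta^{m-1})\cdot(h/k)^2=O(\lambda^2\Delta^{-3/5}).
\]
Both probabilities are $O(1/(p\Delta))$. As $|F|=O(pn)$, we can fix groups for which $O(n/\Delta)$ vertices are discarded. Remove these vertices from their groups.

For a pair $e=\{u,w\}$ in one group, let $K_e$ be the set of $x$ such that $(u,x,w)$ or $(w,x,u)$ is a link. By (b), the sets $K_e$ for the different pairs in a group are pairwise disjoint.

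\paragraph{Colouring.}
Let $X_3$ contain each $x\in V(G_1)$ independently with probability $\delta_x$. Call $e$ \emph{cut} if $K_e\subseteq X_3$. The pairs in a group are cut independently of one another. Write $\bar\omega(u,w):=\omega(u,w)+\omega(w,u)$. If $\bar\omega(u,w)<\lambda$, then $\{u,w\}$ is cut with probability at least $2^{-\bar\omega(u,w)}$.

Give each group its own palette of $\lceil(40c+1)h\rceil$ colours. This uses $O(k)$ colours in total. By (a) and Observation~\ref{order}, each group can be ordered, independently of $X_3$, so that $\sum_{w<u}\bar\omega(u,w)\le4c\lambda h$ for each $u$. Colour the group in this order. A colour is \emph{free} for $u$ if $\{u,w\}$ is cut for every earlier $w$ of that colour. Give $u$ the least free colour, and discard $u$ if there is none.

The colouring of the vertices before $u$ depends only on which pairs of those vertices are cut. Condition on this information. For at least $h$ colours, the sum of $\bar\omega(u,w)$ over the earlier vertices $w$ of that colour is at most $\lambda/10$. These colours are free independently, each with probability at least $2^{-\lambda/10}=\Delta^{-1/10}$. So $u$ is discarded with probability at most $\exp(-\Delta^{1/10})$.

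Let $X$ consist of $X_1\cup X_2\cup X_3$ and all discarded vertices. Its expected size is $O(n/\Delta)$, so we can fix an outcome in which it has this size. If distinct $u,w\in F\setminus X$ have the same colour, then they lie in the same group and $\{u,w\}$ is cut. Any path between them in $G-X$ would contain a vertex of $K_{\{u,w\}}\subseteq X$, which is impossible.
\end{proof}

\section{The Lower Bound}\label{lower}

For $\ell\in\{2,3\}$, the lower bound in Theorem~\ref{main} follows from the $2$-degenerate graphs with $\rn{2}(G)=\Omega(n^{1/3})$ in \cite{kns}. So let $m\ge2$. Almeter et al.\ \cite{adkmw}, adapting an argument of Fertin, Raspaud, and Reed, bound $\rn{2}$ from below in a random graph by pairing vertices of equal colour and taking a union bound. We apply this idea to the incidence graph of a random hypergraph. The difficulty is that a ranking can separate all the pairs by giving large colours to a small set of hyperedges. We must show that such a set itself needs many colours.

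\subsection{The construction}

We choose constants in the following order: a small $\epsilon\in(0,1/1000]$, a large integer $C\ge4$, and a large $C_0$. Then we let $N\to\infty$. There are two cases, each with a tuple size $s$:
\begin{enumerate}
\item[(A)] $s=2$ and $m\ge3$, or $s=4$ and $m=2$. Here $\Delta:=(N^2\ln N)^{1/(2m-1)}$.
\item[(B)] $s=3$ and $m=2$. Here $\Delta:=C_0N^{2/3}\ln N$.
\end{enumerate}
Define
\[
\mu:=\left\lceil\frac{N\ln N}{\Delta^{m-1}}\right\rceil,\qquad t:=C\mu,\qquad f:=\lfloor\epsilon N\mu\rfloor,\qquad J:=\left\lfloor\frac{\epsilon f}{t\ln N}\right\rfloor.
\]
With $q:=N^{1/(2m-1)}$, we have $\Delta=q^{2+o(1)}$ and $\mu=q^{1+o(1)}$. For large $N$,
\begin{equation}\label{params}
N\mu\le2\Delta^m,\qquad\Delta^{m-1}\le N,\qquad s\mu t\Delta^{m-2}\le N,\qquad\Delta(s\mu t/N)^{s-1}\le\ln N.
\end{equation}
The first three inequalities are immediate. In case (A), the left side of the fourth is $q^{2-(s-1)(2m-3)+o(1)}=o(1)$. In case (B), it is at most $144C^2C_0^{-3}\ln N$.

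Call the elements of $[N]$ \emph{points}. A \emph{tuple} is a sequence of $s$ distinct points. Let $H$ contain each tuple independently with probability $\Delta/N^{s-1}$. The graph $G$ consists of the points and, for each $e=(e_1,\ldots,e_s)\in H$, a separate \emph{piece}. We use one of two kinds of piece throughout $G$.
\begin{itemize}
\item The piece is one vertex adjacent to $e_1,\ldots,e_s$. Then $G$ is $s$-degenerate, and we put $\ell_0:=2m$.
\item In case (B) only, the piece consists of two adjacent vertices, one adjacent to $e_1$ and $e_2$ and the other to $e_3$. Then $G$ is $2$-degenerate, and we put $\ell_0:=5$.
\end{itemize}
For both kinds, $e_1$ and $e_2$ have a common neighbour in the piece. Also, each vertex of the piece is adjacent to some point of $e$, and it reaches every point of $e$ through the piece in at most $\ell_0-2m+1$ steps.

\begin{lem}\label{lowerlem}
With probability $1-o(1)$, the graph $G$ has at most $5N\Delta$ vertices and $\rn{\ell_0}(G)>\epsilon N/(4C)$.
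\end{lem}

Given $n$, take the largest $N$ with $5N\Delta\le n$ and add isolated vertices to $G$. Then $N=\Theta((n^{2m-1}/\log n)^{1/(2m+1)})$ in case (A), and $N=\Theta((n/\log n)^{3/5})$ in case (B). Since $\VR_{d,\ell}(n)$ is non-decreasing in $d$ and $\ell$, Lemma~\ref{lowerlem} gives all the remaining lower bounds in Theorems~\ref{main} and~\ref{fourfive}.

\subsection{Routes and blocks}

For $X\subseteq[N]$, an \emph{$X$-route} of length $r$ consists of distinct points $v_0,\ldots,v_r$ and $r$ tuples of $H$, the $i$th of which has $v_{i-1}$ and $v_i$ as its first two entries, in either order. We require that all points of these tuples, except possibly the \emph{ends} $v_0$ and $v_r$, lie outside $X$.

\begin{lem}\label{routes}
There is a constant $c>0$, depending only on $m$, such that the following holds for large $N$. Let $1\le r\le m$, let $X\subseteq[N]$ have size at most $N/2$, and let $Q$ be a graph on $[N]$ of maximum degree $D$, where $D\Delta^{r-1}\le N$. The probability that some set of at most $f$ tuples meets every $X$-route of length $r$ whose ends are adjacent in $Q$ is at most $2^f\exp(-c|E(Q)|\Delta^r/N)$.
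\end{lem}

\begin{proof}
We use a standard thinning argument. Obtain $H'$ by keeping each tuple of $H$ independently with probability $1/2$. If a set as in the statement exists, then $H'$ avoids it with probability at least $2^{-f}$. It therefore suffices to show that $H'$ contains none of these routes with probability at most $\exp(-c|E(Q)|\Delta^r/N)$.

Join two points if they are the first two entries of a tuple of $H'$ whose other entries lie outside $X$. Different pairs are joined independently, each with probability at least $\rho:=\Delta/(8N)$. So we may work in $G(N,\rho)$. Let $\mathcal P$ be the family of paths of length $r$ in $K_N$ whose ends are adjacent in $Q$ and whose interior points lie outside $X$. Then $|\mathcal P|\rho^r=\Omega(|E(Q)|\Delta^r/N)$.

Fix $P\in\mathcal P$. For $1\le j\le r-1$, we count the paths $P'\in\mathcal P$ with exactly $j$ edges outside $P$. Close $P'$ into a cycle with its edge of $Q$, and remove one of those $j$ edges. The resulting path contains all points of $P'$ and an edge of $P$. Specify the roles of its edges in $O(1)$ ways and generate it outwards from an edge of $P$. Each edge of $P$ has $O(1)$ choices, the edge of $Q$ has at most $D$, and each of the other $j-1$ edges has at most $N$. So there are $O(DN^{j-1})$ such paths $P'$. They contribute $O(DN^{j-1}\rho^j)=O(D\Delta^{r-1}/N)=O(1)$ to the sum in Theorem~\ref{janson}, which now gives the result.
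\end{proof}

A \emph{block} is a set of $t$ pairwise disjoint tuples, not necessarily in $H$, each with a distinguished point called its \emph{anchor}. The \emph{arcs} of a block are the pairs $(a,v)$ in which $a$ is the anchor of one of its tuples and $v$ is a point of another. A family of blocks is \emph{admissible} if it has at most $J$ blocks and each point occurs in at most $\mu$ of them. The number of admissible families is at most
\[
\bigl(1+(sN^s)^t\bigr)^J\le N^{2stJ}\le\exp(2s\epsilon f).
\]
The arcs of an admissible family form a digraph with at most $sJt^2$ arcs, in which each point has at most $s\mu t$ neighbours. A tuple is \emph{rich} for the family if at least $t/4$ points each send arcs to all $s$ of its points.

\begin{lem}\label{props}
With probability $1-o(1)$, we have $|H|\le2N\Delta$, and the following hold for all $X\subseteq[N]$ and $F\subseteq H$ with $|X|\le N/2$ and $|F|\le f$.
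\begin{enumerate}
\item[(i)] Among any $N/32$ or more disjoint pairs of points, some pair is joined by an $X$-route of length $m$ that avoids $F$.
\item[(ii)] In any admissible family with at least $Jt^2/4$ distinct arcs, the ends of some arc are joined by an $X$-route of length $m-1$ that avoids $F$.
\item[(iii)] For any admissible family, fewer than $f/4$ tuples of $H$ are rich.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $|H|$ is a binomial tail estimate. By \eqref{params}, Lemma~\ref{routes} applies in both (i) and (ii).

For (i), there are at most $(2N)^N$ choices for $X$ and the pairs. The failure probability is at most $(2N)^N2^f\exp(-cN\mu/64)$. This is $o(1)$ if $\epsilon\le c/128$, because $\mu/\ln N\to\infty$.

For (ii), the underlying graph $Q$ of the arcs has at least $Jt^2/8$ edges, so
\[
|E(Q)|\Delta^{m-1}/N\ge CJt(\ln N)/8\ge C\epsilon f/16.
\]
The failure probability is at most $2^N2^f\exp(2s\epsilon f-cC\epsilon f/16)$. This is $o(1)$ if $C\ge48/(c\epsilon)$.

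For (iii), fix an admissible family. It has at most $(4/t)\sum_a\deg^+(a)^s\le4sJt(s\mu t)^{s-1}$ rich tuples. By \eqref{params}, the number of them in $H$ is binomial with mean at most $4sJt\ln N\le4s\epsilon f\le f/(4\mathrm{e}^2)$. It reaches $f/4$ with probability at most $\exp(-f/4)$. A union bound over the admissible families completes the proof.
\end{proof}

\subsection{Scanning a ranking}

\begin{proof}[Proof of Lemma~\ref{lowerlem}]
Let $H$ have the properties in Lemma~\ref{props}. Then $|V(G)|\le5N\Delta$. Suppose that $G$ has an $\ell_0$-vertex-ranking with $\kappa\le\epsilon N/(4C)$ colours, so that $\kappa\le N/16$ and $\kappa t\le f/2$. For each $e\in H$, choose a vertex of largest colour in its piece as its \emph{leader}, and give $e$ the colour of its leader. Choose a point adjacent to the leader as the anchor of $e$.

Scan the points and the tuples of $H$ together, in non-increasing order of colour. Initially all points are alive.
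\begin{itemize}
\item On reaching a living point, record it and kill it.
\item On reaching a tuple all of whose points are alive, record it. Then kill those of its points that now belong to $\mu$ recorded tuples.
\end{itemize}
Skip all other points and tuples. Stop as soon as $\lceil N/8\rceil$ points or $f$ tuples have been recorded. At most $\lceil N/8\rceil+sf/\mu\le N/2$ points are ever killed, while every scanned point is dead, so this stopping condition is eventually met. Let $X$ be the final set of dead points and let $F$ be the final set of recorded tuples.

Let $\alpha$ be the colour of a recorded point or tuple. Say that a point is \emph{alive at $\alpha$} if it was alive just before the scan reached colour $\alpha$. This includes the points outside $X$, the recorded points of colour $\alpha$, and the points of recorded tuples of colour $\alpha$. A point alive at $\alpha$ has colour at most $\alpha$. So does a tuple of $H\setminus F$ whose points are all alive at $\alpha$, since otherwise it would have been recorded. Consequently:
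\begin{quote}
$(*)$ If an $X$-route of length $r$ avoids $F$ and its ends are alive at $\alpha$, then its ends are joined in $G$ by a walk of length $2r$ with no colour larger than $\alpha$.
\end{quote}

Suppose first that $\lceil N/8\rceil$ points are recorded. They contain at least $(N/8-\kappa)/2\ge N/32$ disjoint monochromatic pairs. Lemma~\ref{props}(i) and $(*)$ then give a violation of length $2m$, a contradiction.

So $|F|=f$. Two recorded tuples of the same colour are disjoint, since otherwise their leaders would be joined through a common point by a violation of length at most $4$. Divide the recorded tuples of each colour into blocks, leaving fewer than $t$ over. The blocks contain at least $f-\kappa t\ge f/2$ tuples. No point is in more than $\mu$ recorded tuples, so any $J$ or fewer of these blocks form an admissible family.

Build such a family greedily. While it has fewer than $J$ blocks, add a block that contributes at least $t^2/4$ new arcs, if there is one. Suppose that the process stops with fewer than $J$ blocks. Then every block has fewer than $t^2/4$ arcs missing from the family. If a tuple of a block is not rich for the family, then more than $t-1-t/4\ge t/2$ of the block's arcs into that tuple are missing. So more than half of the tuples in each block are rich. This gives at least $f/4$ rich tuples in $H$, contrary to Lemma~\ref{props}(iii).

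The family therefore has at least $Jt^2/4$ distinct arcs. By Lemma~\ref{props}(ii), there are distinct recorded tuples $e,e'$ of the same colour $\alpha$ and an $X$-route of length $m-1$, avoiding $F$, from the anchor of $e$ to a point of $e'$. By $(*)$, the two leaders are joined by a walk with no colour larger than $\alpha$, of length at most
\[
1+2(m-1)+(\ell_0-2m+1)=\ell_0.
\]
This is a violation, and the proof is complete.
\end{proof}

\section{The Exceptional Case}\label{except}

A vertex with two out-neighbours can be viewed as an edge between them. For $\ell=4$, ranking such vertices resembles partitioning a graph into ordered induced matchings; see \cite{pratt} for this notion. We borrow two ideas from constructions of induced matchings: Behrend's use of lattice points on spheres \cite{behrend}, and the separate treatment of the rare close pairs of words by Alon, Moitra, and Sudakov \cite{ams}.

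\begin{proof}[Proof of Theorem~\ref{exception}]
For large $\Delta$, let $D$ be the largest multiple of $8$ with $K:=16^D\le\Delta^{1/10}$. Since $D=\Theta(\log\Delta)$, there is an absolute constant $\gamma\in(0,1/15]$ such that each of the following has probability at most $\Delta^{-2\gamma}$:
\begin{itemize}
\item two independent uniform words in $[16]^D$ agree in at least $D/8$ positions;
\item a uniform $(D/2)$-subset of $[D]$ meets a given $(D/2)$-subset in fewer than $D/8$ positions.
\end{itemize}
Let $\Delta:=n^{2/(5-\gamma)}$, $\sigma:=\lceil3/\gamma\rceil$, and $R:=\lceil\Delta^{2/(3\sigma)}\rceil$. Then $M:=R^\sigma=\Theta(\Delta^{2/3})$ and $R^2=O(\Delta^{\gamma/2})$.

Let $G$ be a $2$-degenerate graph on $n$ vertices, oriented with out-degrees at most $2$. Call out-neighbours \emph{parents} and in-neighbours \emph{children}. A vertex is \emph{low} if its degree in $G$ is at most $\Delta^{1/2-\gamma}$, \emph{high} if its degree exceeds $\Delta^{1/2+\gamma}$, and \emph{medium} otherwise. Delete every vertex that
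\begin{itemize}
\item is the end of more than $\Delta$ directed paths of length $1$ or $2$, or
\item has more than $\Delta^{1/2+\gamma}$ children that are not low, or
\item has more than $\Delta^{1/2-\gamma}$ high children.
\end{itemize}
There are $O(n)$ such directed paths, $O(n/\Delta^{1/2-\gamma})$ vertices that are not low, and $O(n/\Delta^{1/2+\gamma})$ high vertices. So we delete $O(n/\Delta)$ vertices. They receive distinct colours above all others, and we work in the remaining graph.

Add private dummy parents so that each vertex $v$ has exactly two parents $v',v''$. Dummies only carry labels and lie on no path. Call $v$ \emph{heavy} if more than $\Delta^{2/3}$ vertices have the parents $v',v''$, and \emph{light} otherwise.

\paragraph{Types.}
Give each vertex and each dummy $a$ independent uniform \emph{labels} $h(a)\in[R]^\sigma$ and $w(a)\in[16]^D$. Independently, each vertex $v$ chooses a uniform \emph{split} of $[D]$ into two halves, one for each parent. Let $z(v)\in[16]^D$ copy the word $w$ of each parent on that parent's half. The \emph{span} of $v$ is the Euclidean distance $\|h(v')-h(v'')\|$. Call $v$ \emph{close} if $w(v')$ and $w(v'')$ agree in at least $D/8$ positions. For each $v$, the word $z(v)$ is uniform. Moreover, this word, the split of $v$, the event that $v$ is close, and the pair $(h(v'),h(v''))$ are mutually independent.

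We place the vertices on three levels, with larger colours on higher levels.
\begin{itemize}
\item A light vertex that is low, or is medium and close, is \emph{top}. Its \emph{type} consists of $z(v)$, the sum $h(v')+h(v'')$, and its span. There are $O(KM\Delta^{\gamma/2})$ top types.
\item A heavy low vertex is \emph{middle}. Its type is $z(v)$. There are $K$ middle types.
\item All other vertices are \emph{bottom}.
\end{itemize}
No bottom vertex is low, so the bottom vertices induce a graph of maximum degree $O(\Delta^{1/2+\gamma})$. By Observations~\ref{count} and~\ref{order}, this graph has a $4$-vertex-ranking with $O(\Delta^{1+2\gamma})$ colours, which we use. Each top or middle type gets its own interval of colours. Among top types, smaller spans get larger colours.

Every path of length between $1$ and $4$, traversed in a suitable direction from $u$ to $v$, is of one of the following kinds:
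\begin{enumerate}
\item[(0)] it has at most one backward step, or exactly two that are consecutive;
\item[(1)] $u\leftarrow\cdot\rightarrow\cdot\leftarrow\cdot\rightarrow v$, where $u$ is low or $v$ is not low;
\item[(2)] $u\rightarrow a\leftarrow b\rightarrow a'\leftarrow v$.
\end{enumerate}
A path of kind (2) is \emph{blocked} if $b$ is top and either $u$ is middle or $b$ has smaller span than $u$. Say that $u$ \emph{conflicts with} $v$ if they have the same top or middle type and there is a path from $u$ to $v$ of kind (0) or (1), or an unblocked one of kind (2). A blocked path between two vertices of the same type contains a larger colour than its ends. It therefore suffices to colour each type so that conflicting vertices get different colours.

\paragraph{The expected number of conflicts.}
Fix $u$, and condition on its split and the labels of its parents. Suppose that $u$ is top or middle, and put $M_u:=M$ or $M_u:=1$, respectively. Let $B:=\Delta^{3/2-\gamma}/(KM_u)$, and let $E_v$ be the event that $u$ conflicts with $v$. In a path of kind (2), the parents of $b$ are exactly $a$ and $a'$. Hence $E_v$ is determined by the split of $v$ and the labels of its parents.

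We claim that the sum of $\Pr(E_v)$ over all $v$ sharing no parent with $u$ is $O(B)$. Each such $v$ has the type of $u$ with probability at most $1/(KM_u)$. We consider the possible paths in turn.

Paths of kind (0) reach $O(\Delta)$ vertices. If $u$ is low, paths of kind (1) reach $O(\Delta^{3/2-\gamma})$ vertices. If $u$ is medium, they reach $O(\Delta^{3/2+\gamma})$ vertices, but then $v$ must also be close, which costs a further factor $\Delta^{-2\gamma}$. Each of these contributions is $O(B)$. There are three cases for an unblocked path of kind (2).
\begin{itemize}
\item \emph{The vertex $b$ is high or heavy.} There are $O(\Delta^{1/2-\gamma}+\Delta^{1/3})$ choices for $a'$, and hence $O(\Delta^{3/2-\gamma})$ choices for $v$.
\item \emph{The vertex $b$ is medium and not close.} There are $O(\Delta^{3/2+\gamma})$ paths with $b$ medium. If $z(u)=z(v)$, then $w(a)$ and $w(a')$ agree on the intersection of the half that $u$ assigns to $a$ with the half that $v$ assigns to $a'$. This intersection must have size less than $D/8$, which costs a further factor $\Delta^{-2\gamma}$.
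\item \emph{The vertex $b$ is top.} Then $u$ is top and its span is at most that of $b$. If $u$ and $v$ have the same type, the labels $h$ of their four parents lie on a sphere whose diameter is the span of $u$. So $h(a)$ and $h(a')$ are antipodal on this sphere, which determines both $h(v')$ and $h(v'')$. Each of the $O(\Delta^2)$ paths therefore contributes at most $1/(KM^2)$.
\end{itemize}
Each case contributes $O(B)$, proving the claim.

\paragraph{Concentration.}
Let $Z$ be the number of vertices with which $u$ conflicts, and let $r:=\lceil\log n\rceil+1$. Take any sequence of fewer than $r$ vertices, and expose their splits and the labels of their parents. Including the parents of $u$, at most $2r$ parents are exposed. We bound the sum of the conditional probabilities of the events $E_v$.

Vertices with no exposed parent contribute $O(B)$, by the claim. At most $2r\Delta$ vertices have exactly one exposed parent, and each contributes at most $1/M_u$. Each of the $O(r^2)$ pairs of exposed parents has at most $\Delta$ common children. If $u$ is top, only light children matter, and there are at most $\Delta^{2/3}$ of these. Since $\Delta^{4/3}/M_u\le B$, the whole sum is at most $cr^2B$ for a constant $c$.

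Expanding $Z^r$ and conditioning successively now gives $\E(Z^r)\le(cr^2B)^r$. Thus $Z>2cr^2B$ with probability at most $2^{-r}\le1/(2n)$. By a union bound, we can fix the labels and splits so that $Z\le2cr^2B$ for every top or middle vertex $u$.

By Observation~\ref{order}, each middle type needs $O(r^2\Delta^{3/2-\gamma}/K)$ colours and each top type needs $O(r^2\Delta^{3/2-\gamma}/(KM))$ colours. Altogether,
\[
\rn{4}(G)=O\bigl(n/\Delta+\Delta^{1+2\gamma}+\Delta^{3/2-\gamma/2}\log^2n\bigr)=O\bigl(n^{\frac{3-\gamma}{5-\gamma}}\log^2n\bigr).
\]
Since $(3-\gamma)/(5-\gamma)<3/5$, the theorem follows.
\end{proof}

\end{document}
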